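\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=cyan]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{question*}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

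\title[The maximal matching rate on two-dimensional sets]{A geometric characterization of the maximal matching rate on two-dimensional Ahlfors regular sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Ahlfors $2$-regular measures $\mu$ in $\R^d$ whose empirical measures attain Dudley's bound. If $\lambda(x,r)$ measures how far $\supp\mu$ is from containing a segment of length $r$ that starts at $x$, then
\[
\EE\, W_1(\mu_n,\mu)\sim\frac{\log n}{\sqrt n}
\quad\Longleftrightarrow\quad
\liminf_{N\to\infty}\frac1N\sum_{k=1}^N\int\lambda(x,2^{-k})\,d\mu(x)>0 .
\]
We also prove that the Ajtai--Koml\'os--Tusn\'ady rate $\sqrt{\log n/n}$ is a lower bound for all such measures, and that it is attained on every uniformly rectifiable set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\nu$ be a compactly supported probability measure on $\R^d$, $d\ge2$, and let $\nu_n$ be the empirical measure of $n\geq 2$ independent points with law $\nu$. The \emph{random matching problem} asks for the size of
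\[
\W_n(\nu):=\EE\,W_1(\nu_n,\nu),
\]
where $W_1$ is the Wasserstein $1$-distance. Up to a factor of $2$, this is the expected average length of an edge in an optimal matching between two independent samples.

If $\nu$ is Ahlfors regular of dimension $s$, then $\W_n(\nu)$ has order $n^{-1/2}$ for $0<s<2$ and order $n^{-1/s}$ for $s>2$, whatever the shape of the support; see \cite{Dud69,BLG14,WB19}. We are interested in the remaining case $s=2$. We will call a probability measure $\mu$ \emph{regular} if its support $E$ has diameter at most $1$ and there is $A\ge1$ with
\begin{equation}\label{eq:regular}
A^{-1}r^2\le\mu(B(x,r))\le Ar^2\qquad\text{for all }x\in E,\ 0<r\le1 .
\end{equation}
For a regular measure, each dyadic scale between $n^{-1/2}$ and $1$ can contribute $n^{-1/2}$ to the cost. Adding up these contributions, by an argument that goes back to Dudley \cite{Dud69}, gives
\begin{equation}\label{eq:dudley}
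\W_n(\mu)\lesssim\frac{\log n}{\sqrt n}.
\end{equation}
Kloeckner \cite[Section 2.5]{Klo20} showed that this order is attained by a Cantor set. On the square it is not attained: by the theorem of Ajtai, Koml\'os and Tusn\'ady \cite{AKT84}, Lebesgue measure on $[0,1]^2$ has $\W_n\sim\sqrt{\log n/n}$. So in the critical dimension the answer depends on the geometry of $E$, and these results leave open which sets attain \eqref{eq:dudley}. Our aim is to settle this problem.

The relevant feature of $E$ turns out to be the presence of straight segments. For a closed set $E$, a point $x\in E$ and $r>0$, let
\[
\lambda_E(x,r):=\inf_{|e|=1}\ \sup_{0\le t\le r}\frac{\dist(x+te,E)}{r}\in[0,1].
\]
Thus $\lambda_E(x,r)>\ve$ means that every ray from $x$ meets a hole of radius $\ve r$ within distance $r$. We average over locations and scales:
\[
\Lambda_N(\mu):=\frac1N\sum_{k=1}^N\int\lambda_E(x,2^{-k})\,d\mu(x).
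\]
Throughout the paper $N:=\lceil\log_4n\rceil$, so that $2^{-N}\sim n^{-1/2}$.

\begin{maintheorem}
Let $\mu$ be a regular measure on $\R^d$ with support $E$. For every $\ve\in(0,1)$ there is $\eta=\eta(\ve,d,A)>0$ such that the following holds for all $n\ge1/\eta$.
\begin{enumerate}
\item[(a)] If $\Lambda_N(\mu)\ge\ve$, then $\W_n(\mu)\ge\eta\log n/\sqrt n$.
\item[(b)] If $\Lambda_N(\mu)\le\eta$, then $\W_n(\nu)\le\ve\log n/\sqrt n$ for every probability measure $\nu$ on $E$.
\end{enumerate}
In particular, $\W_n(\mu)\sim\log n/\sqrt n$ if and only if $\liminf_N\Lambda_N(\mu)>0$, and $\W_n(\mu)=o(\log n/\sqrt n)$ if and only if $\Lambda_N(\mu)\to0$.
\end{maintheorem}

We also identify the other end of the range. A regular measure is \emph{uniformly rectifiable} (UR) if there are $c,L>0$ such that, for all $x\in E$ and $0<r\le1$, some $L$-Lipschitz image of a planar disc of radius $r$ covers a part of $B(x,r)$ of measure at least $cr^2$; see \cite{DS93}.

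\begin{theorem}\label{t:AKT}
Every regular measure satisfies $\W_n(\mu)\gtrsim\sqrt{\log n/n}$. If $\mu$ is UR, then $\W_n(\mu)\sim\sqrt{\log n/n}$. The constants depend only on $d$, $A$ and the UR constants.
\end{theorem}

The lower bound in the Main Theorem comes from an inequality that holds for arbitrary measures, Proposition \ref{p:lower}. Here is an application to a measure that is not regular.

\begin{theorem}\label{t:BM}
Let $\nu$ be the occupation measure of a Brownian motion in $\R^d$, $d\ge3$, run for unit time. Then $\EE\,\W_n(\nu)\sim\log n/\sqrt n$, where the outer expectation is over the path.
\end{theorem}

\subsection*{Sharpness of the result}
Rectifiable regular measures have $\lambda_E(x,r)\to0$ almost everywhere, so they never attain \eqref{eq:dudley}. One might expect rectifiability to be what separates the two rates, but this is false. Nor is there a gap between the rates.

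\begin{theorem}\label{t:examples}
Let $0=k_0<k_1<\dots$ be integers with $k_{j+1}-k_j\ge2$. There is a purely $2$-unrectifiable regular measure $\mu$ on $\R^4$ with
\[
\sqrt n\,\W_n(\mu)\sim\sum_{j:\,k_j<N}\big(\min\{k_{j+1},N\}-k_j\big)^{1/2}.
\]
In particular, for each $\alpha\in[1/2,1]$ there is such a measure with $\W_n(\mu)\sim(\log n)^\alpha/\sqrt n$.
\end{theorem}

The case $\alpha=1/2$ shows that the second half of Theorem \ref{t:AKT} has no converse. We stress that the Main Theorem decides only whether the maximal rate is attained. It does not give the exact order of $\W_n(\mu)$ when $\Lambda_N(\mu)\to0$, and we do not know the answer to the following.

\begin{question*}
Is there a geometric characterization of the regular measures with $\W_n(\mu)\sim\sqrt{\log n/n}$?
\end{question*}

\subsection*{Related work}
Talagrand \cite{Tal92} extended the upper bound of \cite{AKT84} to all measures on the square, and Bobkov and Ledoux \cite{BL21} found a Fourier analytic proof. Limiting constants are known for the quadratic cost on closed smooth surfaces \cite{AST19} and on planar Lipschitz domains \cite{AGT22}. Armegioiu, Goldman, Grotto and Trevisan \cite{AGGT26} recently obtained them for all finite power costs on the flat torus. All of these results concern measures on a plane or a smooth surface.

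For singular sets, the bounds in \cite{BLG14,WB19} depend only on covering numbers, and so cannot distinguish between regular measures of dimension two. The closest earlier result we know is Kloeckner's example. It is stated for the four-corner Cantor set with the cost $|x-y|^{1/2}$, and it uses the fact that this set splits into well separated pieces at every scale. A set with $\lambda_E\gtrsim1$ may be connected, so that argument is not available to us.

Some of our ideas have precedents. The flux of a transport plan is treated as a martingale across scales in \cite{AGGT26}. The principle that Lipschitz functions are constrained only along curves seen by the measure is central to the work of Alberti and Marchese \cite{AM16}. Pairing a square function with the sampling noise by Cauchy--Schwarz is the mechanism of \cite{BL21}, and the exponent $3/4$ in Lemma \ref{l:cylinder} is familiar from Leighton and Shor \cite{LS89}. The only deep result we use is the square function estimate of David and Semmes, Theorem \ref{t:DS}, and it is needed only for the UR case.

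\subsection*{Organization of the article}
In Section \ref{s:prelim} we represent an optimal transport plan by a flow, and show that the total amount by which this flow turns, over all scales and locations, is at most a constant times its cost.

Section \ref{s:lower} contains the proof of part (a). An excess of sample points near $x$ has to be carried away. If every ray from $x$ meets a hole, then the flow has to turn or to leave $E$, and each of these costs can be charged to a single scale.

In Section \ref{s:upper} we prove part (b). We show that if most points start a segment, then $E$ looks like a cylinder at most scales, and that the contributions of different scales partly cancel along the lines of a cylinder.

Theorem \ref{t:AKT} is proved in Section \ref{s:AKT}, and Theorems \ref{t:BM} and \ref{t:examples} in Section \ref{s:examples}.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}
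We write $a\lesssim b$ if $a\le Cb$, and $a\sim b$ if $a\lesssim b\lesssim a$. The constant $C$ may depend on $d$ and $A$; any further dependence is indicated. Balls are closed. A set is \emph{$r$-separated} if its points are at mutual distance at least $r$. The total variation of a vector measure $H$ is denoted by $\|H\|$.

Given $\nu$, we put $\xi:=\nu_n-\nu$ and $\xi(F):=\int F\,d\xi$. By Kantorovich duality, $W_1(\nu_n,\nu)$ is the supremum of $\xi(f)$ over $1$-Lipschitz functions $f$. We will often use that
\begin{equation}\label{eq:var}
\EE\,\xi(F)^2\le\frac1n\int F^2\,d\nu,\qquad\text{and hence}\qquad
\EE\sum_{i=1}^m|\xi(S_i)|\le\Big(\frac mn\,\nu\Big(\bigcup_iS_i\Big)\Big)^{1/2}
\end{equation}
for disjoint sets $S_1,\dots,S_m$.

\subsection{Cubes and chaining}
Let $\mu$ be regular with support $E$. Denote by $\D_k$, $k\ge0$, the family of half-open dyadic cubes of side $2^{-k}$ that meet $E$, and choose $x_Q\in Q\cap E$ for each of them. The balls $B(x_Q,2^{-k})$, $Q\in\D_k$, have bounded overlap and measure $\sim4^{-k}$, so $\#\D_k\lesssim4^k$. Fix an integer $k_*=k_*(d)$ with $2^{k_*}\ge\sqrt d+1$. Then
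\begin{equation}\label{eq:cubeball}
Q\subset B(x,2^{k_*-k})\qquad\text{for all }Q\in\D_k,\ x\in B(x_Q,2^{-k}).
\end{equation}

Let $\nu$ be any probability measure on $E$. For a $1$-Lipschitz function $f$ vanishing at a fixed point of $E$, put $f_k:=\sum_{Q\in\D_k}f(x_Q)\one_Q$. On $E$ we have $|f_0|\lesssim1$ and $|f-f_k|\lesssim2^{-k}$. By \eqref{eq:var},
\begin{equation}\label{eq:chain}
\EE\sup_f|\xi(f_0)|+\EE\sup_f|\xi(f_{k+1}-f_k)|\lesssim n^{-1/2},\qquad
\sup_f|\xi(f-f_k)|\lesssim2^{-k}.
\end{equation}
Summing over $k<N$ proves \eqref{eq:dudley}.

\subsection{Flows and their excess}
Let $\nu$ be a compactly supported probability measure, and let $\Pi$ be an optimal plan between $\nu_n$ and $\nu$. The vector measure
\[
J:=\int\!\!\int_0^1(y-z)\,\delta_{z+t(y-z)}\,dt\,d\Pi(y,z)
\]
satisfies $\|J\|\le W_1(\nu_n,\nu)$, and $\int\nabla F\cdot dJ=\xi(F)$ for $F\in C^1(\R^d)$. If $\psi$ is a bounded, even, compactly supported probability density and $\Phi$ is Lipschitz, then $\Phi*\psi\in C^1$, and so
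\begin{equation}\label{eq:div}
\int\nabla\Phi\cdot(J*\psi)\,dy=\xi(\Phi*\psi).
\end{equation}
We use $J$ only to prove inequalities for a fixed sample, so its measurability in the sample plays no role.

The \emph{excess} of an integrable function $V:\R^d\to\R^m$ in a ball $B$ is
\[
\ex(V,B):=\int_B|V|-\Big|\int_BV\Big|=\min_{|e|=1}\int_B\big(|V|-V\cdot e\big).
\]
The last integrand is nonnegative, and for $|e|=1$ we have
\begin{equation}\label{eq:tilt}
\big|V-|V|e\big|^2=2|V|\big(|V|-V\cdot e\big).
\end{equation}

\begin{lemma}\label{l:excess}
Let $l\ge3$ and $K\ge0$ be integers. There are bounded even probability densities $\psi_k$, $0\le k\le K$, with $\supp\psi_k\subset B(0,5\cdot2^{-k-l})$, that have the following property. For every finite $\R^m$-valued measure $H$ on $\R^d$ and all finite $2^{-k}$-separated sets $X_k$,
\[
\sum_{k=0}^K\sum_{x\in X_k}\ex\big(H*\psi_k,B(x,3\cdot2^{-k})\big)\le8^d\,l\,\|H\|.
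\]
\end{lemma}

\begin{proof}
Let $b_k$ be the uniform probability density on $B(0,4\cdot2^{-k})$. For $-l\le k\le K$, let $\psi_k$ be the convolution of all the $b_i$ with $k<i\le K+l$ and $i\equiv k\pmod l$. The supports are as claimed, and $\psi_{k-l}=b_k*\psi_k$ for $0\le k\le K$. Writing $V=H*\psi_k$ and $r=2^{-k}$, we get
\[
\|H*\psi_k\|_{L^1}-\|H*\psi_{k-l}\|_{L^1}
=\int\big(|V|*b_k-|V*b_k|\big)\,dz
=\int\frac{\ex(V,B(z,4r))}{|B(0,4r)|}\,dz .
\]
If $|z-x|<r/2$, then $\ex(V,B(z,4r))\ge\ex(V,B(x,3r))$. The open balls of radius $r/2$ centered on $X_k$ are disjoint, so the right hand side is at least $8^{-d}\sum_{x\in X_k}\ex(V,B(x,3r))$. The left hand sides telescope along each residue class modulo $l$, and so their sum is at most $l\|H\|$.
\end{proof}

\section{\texorpdfstring{$\W_n\gtrsim\log n/\sqrt n$ when $\Lambda_N\gtrsim1$}{The lower bound}}\label{s:lower}

The next estimate does not require regularity.

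\begin{prop}\label{p:lower}
Let $\nu$ be a probability measure with compact support $S\subset\R^d$, and let $\ve,\kappa\in(0,1)$. Denote by $G_k$ the set of $x\in S$ such that, with $r=2^{-k}$,
\[
\lambda_S(x,r)>\ve,\qquad\nu\big(B(x,\ve r/64)\big)\ge\kappa r^2,\qquad\nu\big(B(x,3r)\big)\le r^2/\kappa .
\]
There are $c,C>0$, depending only on $d,\ve,\kappa$, such that
\[
\sqrt n\,\W_n(\nu)\ge c\sum_{k=1}^N\nu(G_k)-C .
\]
\end{prop}

\begin{proof}[Proof of part (a) of the Main Theorem]
Apply the proposition to $\mu$, with $\ve/2$ in place of $\ve$. If $\kappa=\kappa(\ve,A)$ is small, the two conditions on the mass follow from \eqref{eq:regular}. Since $\lambda_E\le1$,
\[
\mu(G_k)\ge\int\lambda_E(x,2^{-k})\,d\mu(x)-\frac\ve2 .
\]
Thus $\Lambda_N(\mu)\ge\ve$ implies $\sqrt n\,\W_n(\mu)\ge c\ve N/2-C$, which suffices for large $n$.
\end{proof}

We now turn to Proposition \ref{p:lower}. Until the end of the section, constants depend only on $d$, $\ve$ and $\kappa$.

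\subsection{Test functions}
Put $a:=\ve/8$, and let $\U$ be a finite $(a/4)$-net in the unit sphere. Take the kernels $\psi_k$ from Lemma \ref{l:excess}, with $K=N$ and $l$ the least integer such that $5\cdot2^{-l}\le a/8$. Let $X_k$ be a maximal $2^{-k}$-separated subset of $G_k$. The balls $B(x,2^{-k})$, $x\in X_k$, cover $G_k$, and so
\begin{equation}\label{eq:count}
4^{-k}\,\#X_k\ge\kappa\,\nu(G_k).
\end{equation}

Fix $1\le k\le N$, $r=2^{-k}$ and $x\in X_k$. For each $u\in\U$ choose $t\in[0,r]$ with $\dist(x+tu,S)>\ve r$. Write points of $\R^d$ as $y=x+su+y'$ with $y'\perp u$, and define
\[
\Phi_{x,u}(y):=\max\Big\{0,\ \min\big\{a(s+r)-|y'|,\ t+\tfrac14\ve r-s\big\}\Big\}.
\]
This function lives on a thin cone that contains $x$ and opens in the direction $u$, and it is cut off inside the hole. It is $2$-Lipschitz, and $\Phi_{x,u}(x)=ar$. On its support we have
\[
-r\le s\le\tfrac54r,\qquad |y'|\le a(s+r)\le\tfrac9{32}\ve r .
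\]
In particular, $0\le\Phi_{x,u}\le r\one_{B(x,2r)}$. Suppose that $\Phi_{x,u}(y)>0$ and the second term attains the minimum. Then $0<t+\frac14\ve r-s\le\frac9{32}\ve r$, so $|s-t|\le\ve r/4$ and $|y-(x+tu)|<\ve r/2$. Hence $y$ belongs to
\[
O_{k,x}:=\{y\in B(x,2r):\dist(y,S)>\ve r/2\}.
\]

Set $F_{x,u}:=\Phi_{x,u}*\psi_k$. Since $\supp\psi_k\subset B(0,ar/8)$,
\begin{equation}\label{eq:F}
0\le F_{x,u}\le r\one_{B(x,3r)},\qquad F_{x,u}\ge ar/2\quad\text{on }B(x,\ve r/64).
\end{equation}
These functions are deterministic. We consider the random variable
\[
Y_{k,x}:=\min_{u\in\U}\xi(F_{x,u}).
\]

\subsection{The flow turns or leaves the support}

\begin{lemma}\label{l:turn}
For every sample,
\[
\sum_{k=1}^N\sum_{x\in X_k}\max\{Y_{k,x},0\}\lesssim W_1(\nu_n,\nu).
\]
\end{lemma}

\begin{proof}
Fix $k$ and $x$, and let $V=J*\psi_k$. Let $e$ be a minimizer in the definition of $\ex(V,B(x,3r))$, and choose $u\in\U$ with $|u+e|\le a/4$.

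At almost every point outside $O_{k,x}$, the gradient of $\Phi_{x,u}$ is either $0$ or $g=au-y'/|y'|$. We have $|g|\le2$ and
\[
g\cdot e=-a+g\cdot(e+u)\le-a/2 .
\]
By \eqref{eq:tilt} and the inequality of arithmetic and geometric means,
\[
g\cdot V\le-\frac a2|V|+2\big|V-|V|e\big|\le\frac4a\big(|V|-V\cdot e\big).
\]
On $O_{k,x}$ we simply use $|\nabla\Phi_{x,u}|\le2$. Then \eqref{eq:div} gives
\[
Y_{k,x}\le\xi(F_{x,u})\le\frac4a\ex\big(V,B(x,3r)\big)+2\int_{O_{k,x}}|V| .
\]
The excess terms add up to at most $C\|J\|$ by Lemma \ref{l:excess}. Moreover,
\[
\int_{O_{k,x}}|V|\le|J|\big(\{y\in B(x,3r):\ve r/4<\dist(y,S)\le3r\}\big).
\]
A point $y$ lies in a set of this form for boundedly many $k$, and for boundedly many $x\in X_k$ once $k$ is fixed. So these terms also add up to at most $C\|J\|$.
\end{proof}

\subsection{Local excesses of sample points}

\begin{lemma}\label{l:prob}
There are constants $k'$ and $c>0$ such that, for $k'\le k\le N-k'$ and $x\in X_k$,
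\[
\PP\big(Y_{k,x}\ge4^{-k}/\sqrt n\big)\ge c .
\]
\end{lemma}

\begin{proof}
Let $B_0=B(x,\ve r/64)$, $p=\nu(B_0)$ and $q=\nu(B(x,3r))$, so that $\kappa r^2\le p\le q\le r^2/\kappa$. If $k'$ is large, then $q\le a/8$. Let $Z$ be the number of sample points in $B_0$. Its variance $\sigma^2=np(1-p)$ satisfies
\[
\sigma^2\ge\kappa nr^2/2\ge\kappa4^{k'-1}/2 .
\]
Put $L=\#\U$, and define $T$ by $\frac{aT}4\sqrt{\kappa/2}=1+\sqrt{8L/\kappa}$. If $k'$ is large enough, then $\sigma\ge2T$, and by the Berry--Esseen theorem the event
\[
\mathcal A:=\{T\sigma\le Z-np\le2T\sigma\}
\]
has probability bounded below by a positive constant.

Fix $u\in\U$ and let $F=F_{x,u}/r$. By \eqref{eq:F}, the $\nu$-average $m_0$ of $F$ on $B_0$ is at least $a/2$, while its average $m_1$ on the complement is at most $2q\le a/4$. Given $Z$, the sample consists of $Z$ independent points from $\nu$ conditioned on $B_0$, and $n-Z$ independent points from $\nu$ conditioned on the complement. On $\mathcal A$ we have $Z\le np+\sigma^2\le2nq$, and therefore
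\begin{align*}
\EE[\xi(F)\mid Z]&=\Big(\frac Zn-p\Big)(m_0-m_1)\ge\Big(1+\sqrt{8L/\kappa}\Big)\frac r{\sqrt n},\\
\Var[\xi(F)\mid Z]&\le\frac{Z+2nq}{n^2}\le\frac{4r^2}{\kappa n}.
\end{align*}
By Chebyshev's inequality, $\PP(\xi(F)<r/\sqrt n\mid\mathcal A)\le1/(2L)$. A union bound over $\U$ gives $\PP(Y_{k,x}\ge r^2/\sqrt n\mid\mathcal A)\ge1/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lower}]
Take expectations in Lemma \ref{l:turn}. By Lemma \ref{l:prob} and \eqref{eq:count},
\[
\sqrt n\,\W_n(\nu)\gtrsim\sum_{k=k'}^{N-k'}4^{-k}\,\#X_k\gtrsim\sum_{k=k'}^{N-k'}\nu(G_k)\ge\sum_{k=1}^N\nu(G_k)-2k'.\qedhere
\]
\end{proof}

\section{\texorpdfstring{$\W_n\ll\log n/\sqrt n$ when $\Lambda_N\ll1$}{The upper bound}}\label{s:upper}

In this section $\mu$ is a regular measure with support $E$. We need a variant of $\lambda_E$ in which one direction serves all the points of a ball:
\[
\gamma(x,r):=\inf_{|e|=1}\ \sup_{y\in E\cap B(x,r)}\ \sup_{0\le t\le r}\frac{\dist(y+te,E)}r,\qquad x\in E .
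\]
When $\gamma(x,r)$ is small, $E$ looks like a cylinder near $x$. Set
\[
\Gamma_N(\delta):=\frac1N\sum_{j=1}^N\mu\big(\{x\in E:\gamma(x,2^{-j})>\delta\}\big).
\]
Part (b) is a consequence of the following two estimates.

\begin{prop}\label{p:rays}
For every $\delta\in(0,1)$ and every integer $M\ge1$,
\[
\Gamma_N(3\delta)\le\frac{2^M}\delta\Lambda_N(\mu)+\frac{C(\delta,d,A)}M+\frac MN .
\]
\end{prop}

\begin{prop}\label{p:upper}
For every integer $K\ge1$ and every probability measure $\nu$ on $E$,
\[
\frac{\sqrt n}N\,\W_n(\nu)\lesssim\frac KN+K^{-1/4}+\Gamma_N(2^{-K})^{1/2}.
\]
\end{prop}

\begin{proof}[Proof of part (b) of the Main Theorem]
Choose $K$ so that $K^{-1/4}$ is a small multiple of $\ve$, and put $\delta=2^{-K}/3$. Next choose $M$ so that $C(\delta,d,A)/M$ is a small multiple of $\ve^2$. If $\eta$ is small enough, $\Lambda_N(\mu)\le\eta$ and $n\ge1/\eta$, then the remaining terms in the two propositions are as small as we like. Since $N\sim\log n$, the claim follows.
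\end{proof}

\subsection{From segments to cylinders}
We begin with a standard packing estimate.

\begin{lemma}\label{l:porous}
Let $D\subset E$ be closed and $\delta\in(0,1)$. Let $P_j$ be the set of $x\in D$ for which some $y\in E\cap B(x,2^{-j})$ has $\dist(y,D)>\delta2^{-j}$. Then
\[
\sum_{j\ge1}\mu(P_j)\lesssim\delta^{-2}\log(4/\delta).
\]
\end{lemma}

\begin{proof}
Let $r=2^{-j}$ and $Y_j=\{z\in E:\delta r/2<\dist(z,D)\le2r\}$. If $x\in P_j$ and $y$ is as above, then $E\cap B(y,\delta r/2)\subset Y_j\cap B(x,2r)$. Thus, by Fubini's theorem,
\[
\delta^2r^2\mu(P_j)\lesssim\int_{P_j}\mu\big(Y_j\cap B(x,2r)\big)\,d\mu(x)\lesssim r^2\mu(Y_j).
\]
Each point belongs to at most $C\log(4/\delta)$ of the sets $Y_j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:rays}]
Let $\U$ be a finite $\delta$-net in the unit sphere. For $k\ge1$ and $u\in\U$, consider the closed set
\[
D_{k,u}:=\{x\in E:\dist(x+tu,E)\le\delta t+\delta2^{-k-M}\text{ for all }0\le t\le2^{-k}\}.
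\]
Every $x\in E$ with $\lambda_E(x,2^{-k})\le\delta2^{-M}$ lies in one of these sets.

Let $k\le j<k+M$ and $r=2^{-j}$. Suppose that $x\in D_{k,u}$, and that every $y\in E\cap B(x,r)$ is within $\delta r$ of $D_{k,u}$. Then $\dist(y+tu,E)\le3\delta r$ for all such $y$ and all $0\le t\le r$, and so $\gamma(x,r)\le3\delta$. Applying Lemma \ref{l:porous} to each $D_{k,u}$, and then Markov's inequality, we obtain
\[
\sum_{j=k}^{k+M-1}\mu\big(\{\gamma(\cdot,2^{-j})>3\delta\}\big)
\le M\,\frac{2^M}\delta\int\lambda_E(x,2^{-k})\,d\mu(x)+C(\delta,d,A).
\]
Sum over $1\le k\le N$ and divide by $MN$. Each $j$ with $M\le j\le N$ occurs $M$ times on the left, and the indices $j<M$ contribute at most $M/N$ to $\Gamma_N(3\delta)$.
\end{proof}

\subsection{Cancellation in a cylinder}
By \eqref{eq:chain}, a block of $K$ consecutive scales costs at most a multiple of $K$, after normalization. We now show that in a cylinder it costs only $K^{3/4}$.

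\begin{lemma}\label{l:cylinder}
Let $K\ge1$, and let $S\subset\R^{d-1}\times[0,1]$ be a finite set with $\#S\le C_04^K$. Suppose there is a measure $m$ on $\R^{d-1}$ of total mass at most $C_0$ such that
\[
m\big(B(z,2^{-j})\big)\ge2^{-j}/C_0\qquad\text{for all }(z,s)\in S,\ 0\le j\le K .
\]
Let $(\zeta_y)_{y\in S}$ be random variables, and write $\zeta(g)=\sum_yg(y)\zeta_y$. Assume that $\EE\,\zeta(g)^2\le\sum_yg(y)^2p_y$ for all $g$, where $p_y\ge0$ and $\sum_yp_y\le1$. Then
\[
\EE\sup_f|\zeta(f)|\le C(d,C_0)\,K^{3/4},
\]
the supremum being over all $1$-Lipschitz functions $f:\R^d\to\R$ with $|f|\le1$ on $S$.
\end{lemma}

\begin{proof}
In this proof constants depend on $d$ and $C_0$. For $0\le j\le K$, let $Z_j$ be a maximal $2^{-j}$-separated subset of the projection of $S$ to $\R^{d-1}$. The balls $B(z,2^{-j})$, $z\in Z_j$, have bounded overlap, so $\#Z_j\lesssim2^j$. For $y\in S$, choose $z_j(y)\in Z_j$ within $2^{-j}$ of the projection of $y$, and let $s(y)$ be the last coordinate of $y$.

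Let $I_if(z,\cdot)$ be the piecewise linear interpolant of $f(z,\cdot)$ with nodes $2^{-i}\Z\cap[0,1]$. Define
\[
T_{j,i}f(y):=\frac1{m(B)}\int_BI_if(z,s(y))\,dm(z),\qquad B=B(z_j(y),2^{-j}).
\]
We will pass from $T_{0,0}f$ to $T_{K,K}f$ by increasing one index at a time.

\emph{Steps in $j$.} Split $S$ into classes according to the pair $(z_j(y),z_{j+1}(y))$. There are $\lesssim2^j$ classes. On each of them, $T_{j+1,i}f-T_{j,i}f$ is a piecewise linear function of $s(y)$ with nodal values $O(2^{-j})$. Expand it in the $2^i+1$ nodal tent functions, whose squares add up to at most $1$. By Cauchy--Schwarz,
\begin{equation}\label{eq:jstep}
\EE\sup_f|\zeta(T_{j+1,i}f-T_{j,i}f)|\lesssim2^{-j}(2^j2^i)^{1/2}=2^{(i-j)/2}.
\end{equation}
The same argument gives $\EE\sup_f|\zeta(T_{0,0}f)|\lesssim1$. Since $|f-T_{K,K}f|\lesssim2^{-K}$ on $S$ and $\EE\sum_y|\zeta_y|\le(\#S)^{1/2}$, we also have $\EE\sup_f|\zeta(f-T_{K,K}f)|\lesssim1$.

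\emph{Steps in $i$.} For a dyadic interval $I\subset[0,1]$, let $h_I(s)=\dist(s,\R\setminus I)$. Then
\[
I_{i+1}f(z,s)-I_if(z,s)=\sum_{|I|=2^{-i}}c_I(z)h_I(s).
\]
The derivatives $h_I'$ are the Haar functions, so the $c_I(z)$ are Haar coefficients of $\partial_sf(z,\cdot)$. Bessel's inequality gives
\begin{equation}\label{eq:bessel}
\sum_Ic_I(z)^2|I|\le1\qquad\text{for every }z .
\end{equation}
Suppose that for each $0\le i<K$ we are given one index $j=j(i)$. For $z\in Z_j$ and $|I|=2^{-i}$, let $\bar c_{z,I}$ be the $m$-average of $c_I$ over $B(z,2^{-j})$, and put
\[
\zeta_{z,I}:=\sum_{y:\,z_j(y)=z}h_I(s(y))\,\zeta_y .
\]
Then $\zeta(T_{j,i+1}f-T_{j,i}f)=\sum_{z,I}\bar c_{z,I}\zeta_{z,I}$, and $\EE\sum_{z,I}\zeta_{z,I}^2\le4^{-i}$. By Jensen's inequality, bounded overlap and \eqref{eq:bessel},
\[
\sum_i\sum_{z,I}2^{-i-j(i)}\,\bar c_{z,I}^{\,2}\lesssim\int\sum_Ic_I^2\,|I|\,dm\lesssim1 .
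\]
We apply Cauchy--Schwarz to all these steps at once, and get
\begin{equation}\label{eq:istep}
\EE\sup_f\sum_{i<K}\big|\zeta(T_{j(i),i+1}f-T_{j(i),i}f)\big|
\lesssim\EE\Big(\sum_{i<K}2^{i+j(i)}\sum_{z,I}\zeta_{z,I}^2\Big)^{1/2}
\le\Big(\sum_{i<K}2^{j(i)-i}\Big)^{1/2}.
\end{equation}

\emph{The path.} Let $l=\lfloor\frac12\log_2K\rfloor$ and $j(i)=\min\{i+l,K\}$. First go from $(j,i)=(0,0)$ to $(l,0)$, which costs $O(1)$ by \eqref{eq:jstep}. Then, for $i=0,\dots,K-1$, go from $(j(i),i)$ to $(j(i),i+1)$, and from there to $(j(i+1),i+1)$ if $j(i)<K$. By \eqref{eq:jstep} and \eqref{eq:istep}, the total cost is
\[
\lesssim1+K2^{-l/2}+(K2^l)^{1/2}\lesssim K^{3/4}.\qedhere
\]
\end{proof}

\subsection{Summing over blocks of scales}

\begin{proof}[Proof of Proposition \ref{p:upper}]
For $k>k_*$ and $Q\in\D_k$, let
\[
Y_Q:=\sup_f\Big|\sum_{R\in\D_{k+K},\,R\subset Q}\big(f(x_R)-f(x_Q)\big)\,\xi(R)\Big|,
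\]
where $f$ ranges over $1$-Lipschitz functions. Then $|\xi(f_{k+K}-f_k)|\le\sum_{Q\in\D_k}Y_Q$. The cube $Q$ contains $\lesssim4^i$ cubes of $\D_{k+i}$. So, by going down one generation at a time and using \eqref{eq:var},
\begin{equation}\label{eq:bad}
\EE\,Y_Q\lesssim K\,2^{-k}\sqrt{\nu(Q)/n}.
\end{equation}

Let $r=2^{k_*-k}$. We say that $Q$ is \emph{good} if $\gamma(x,r)\le2^{-K}$ for some $x\in E\cap B(x_Q,2^{-k})$. We claim that for good cubes
\begin{equation}\label{eq:good}
\EE\,Y_Q\lesssim K^{3/4}\,2^{-k}\sqrt{\nu(Q)/n}.
\end{equation}
We may assume $\nu(Q)>0$. Let $e$ be a minimizer for $\gamma(x,r)$, and let $\pi$ be the orthogonal projection onto $e^\perp$. By \eqref{eq:cubeball}, all the points $y=x_R$ lie in $E\cap B(x,r)$. Let $\rho=2^{1-j}r$ with $0\le j\le K$. For the integers $i$ with $0\le3i\rho\le r$, the balls $B(y+3i\rho e,\rho)$ are disjoint and lie in $B(x,4r)$. Their centers are within $2^{-K}r\le\rho/2$ of $E$, so each has measure $\gtrsim\rho^2$. There are at least $r/(3\rho)$ of them, and therefore
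\[
\pi_\#\big(\mu|_{B(x,4r)}\big)\big(B(\pi y,\rho)\big)\gtrsim r\rho .
\]
This projected measure has total mass $\lesssim r^2$. After a rigid motion and a dilation by $1/(2r)$, Lemma \ref{l:cylinder} applies to the points $x_R$, with $\zeta_{x_R}=\sqrt{n/\nu(Q)}\,\xi(R)$ and $p_{x_R}=\nu(R)/\nu(Q)$. This proves \eqref{eq:good}.

Put $\beta_k:=\mu(\{\gamma(\cdot,2^{k_*-k})>2^{-K}\})$. The number of cubes in $\D_k$ that are not good is $\lesssim4^k\beta_k$. By \eqref{eq:bad}, \eqref{eq:good} and Cauchy--Schwarz,
\[
\sqrt n\,\EE\sup_f|\xi(f_{k+K}-f_k)|\lesssim K^{3/4}+K\beta_k^{1/2}.
\]
Fix $k'$ with $k_*<k'\le k_*+K$. We use this estimate for those $k=k',k'+K,\dots$ that are less than $N$. The scales before $k'$, and the remainder after the last block, are handled by \eqref{eq:chain}. This gives
\[
\sqrt n\,\W_n(\nu)\lesssim K+\sum_{\substack{k_*<k<N\\ k\equiv k'\ (\mathrm{mod}\ K)}}\big(K^{3/4}+K\beta_k^{1/2}\big).
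\]
Averaging over the $K$ values of $k'$, we arrive at
\[
\sqrt n\,\W_n(\nu)\lesssim K+NK^{-1/4}+\sum_{k_*<k<N}\beta_k^{1/2}
\le K+NK^{-1/4}+N\,\Gamma_N(2^{-K})^{1/2}.\qedhere
\]
\end{proof}

\section{\texorpdfstring{$\W_n\sim\sqrt{\log n/n}$ on uniformly rectifiable sets}{Uniformly rectifiable sets}}\label{s:AKT}

Here we prove Theorem \ref{t:AKT}.

\subsection{The lower bound}
We prove a version for measures that are regular only down to a given scale, as it will be needed in Section \ref{s:examples}.

\begin{prop}\label{p:universal}
There is $K_0=K_0(d,A)$ such that the following holds for $K\ge K_0$. Let $\nu$ be a compactly supported probability measure that satisfies the bounds in \eqref{eq:regular} for $x\in\supp\nu$ and $2^{-K}\le r\le1$. Then $\W_n(\nu)\gtrsim\sqrt{K/n}$ for all $n\ge4^K/16$.
\end{prop}

Taking $K=N$ gives the first assertion of Theorem \ref{t:AKT} for $N\ge K_0$. For the other values of $n$, note that the balls of radius $(2An)^{-1/2}$ around the sample points carry at most half of $\mu$, so that $W_1(\mu_n,\mu)\gtrsim n^{-1/2}$.

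\begin{proof}
Choose $c_0\in(0,1/4)$ with $16dA^2c_0^2<1$. Take the kernels $\psi_k$ from Lemma \ref{l:excess}, with $l$ the least integer such that $5\cdot2^{-l}\le c_0/4$. We work with the scales $r=2^{-k}$, $k'\le k\le K-k'$. Here $k'=k'(d,A)$ is so large that $4Ar^2\le1/2$ and $c_0r/4\ge2^{-K}$ at these scales, and $K_0:=4k'$. Let $X_k$ be a maximal $r$-separated subset of $\supp\nu$, so that $\#X_k\gtrsim r^{-2}$. Put $\rho_k=\nu*\psi_k$.

Fix $k$ and $x\in X_k$. By the choice of $c_0$, there are points $x_0,\dots,x_d\in\supp\nu\cap B(x,r)$ at mutual distances greater than $4c_0r$. Let $\varphi_i(y)=\max\{c_0r-|y-x_i|,0\}$. Since there are $d+1$ of these functions, we can find $\Phi=\sum_i\alpha_i\varphi_i$ with $\max_i|\alpha_i|=1$ and
\begin{equation}\label{eq:orth}
\int\rho_k\nabla\Phi\,dy=0 .
\end{equation}
The function $F_{k,x}:=\Phi*\psi_k$ is deterministic and satisfies $|F_{k,x}|\le r\one_{B(x,2r)}$. Also, $|F_{k,x}|\ge c_0r/2$ on one of the balls $B(x_i,c_0r/4)$. As $\nu(B(x,2r))\le1/2$, its variance under $\nu$ is $\sim r^4$. Using $nr^2\gtrsim1$, we get
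\[
\EE\,\xi(F_{k,x})^2\sim\frac{r^4}n,\qquad\EE\,\xi(F_{k,x})^4\lesssim\frac{r^8}{n^2}+\frac{r^6}{n^3}\lesssim\frac{r^8}{n^2}.
\]
Hence, by the Paley--Zygmund inequality,
\begin{equation}\label{eq:PZ}
\EE\,|\xi(F_{k,x})|^{1/2}\gtrsim r\,n^{-1/4}.
\end{equation}

Let $\tau=\W_n(\nu)>0$, and consider the $\R^{d+1}$-valued measure $H=(J,\tau\nu)$. Write $U=H*\psi_k=(V,\tau\rho_k)$ and $B=B(x,3r)$, and set
\[
m_{k,x}=\int_B|U|,\qquad e_{k,x}=\ex(U,B).
\]
Let $(w,w_0)\in\R^d\times\R$ be the unit vector in the direction of $\int_BU$. It is a minimizer for the excess, and
\[
w_0\ge\frac{\tau\,\nu(B(x,r))}{m_{k,x}}\gtrsim\frac{\tau r^2}{m_{k,x}} .
\]
We have
\[
\Big|V-\frac{\tau\rho_k}{w_0}w\Big|=\Big|(V-|U|w)-(\tau\rho_k-|U|w_0)\frac w{w_0}\Big|\le\frac2{w_0}\big|U-|U|(w,w_0)\big| .
\]
Therefore \eqref{eq:div}, \eqref{eq:orth}, \eqref{eq:tilt} and Cauchy--Schwarz give
\[
|\xi(F_{k,x})|=\Big|\int\nabla\Phi\cdot\Big(V-\frac{\tau\rho_k}{w_0}w\Big)\Big|
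\lesssim\frac{(m_{k,x}\,e_{k,x})^{1/2}}{w_0}
\lesssim\frac{m_{k,x}^{3/2}\,e_{k,x}^{1/2}}{\tau r^2}.
\]
By bounded overlap $\sum_{k,x}m_{k,x}\lesssim K\|H\|$, and by Lemma \ref{l:excess} $\sum_{k,x}e_{k,x}\lesssim\|H\|$. H\"older's inequality now yields
\[
\sum_k\sum_{x\in X_k}\tau^{1/2}\,2^{-k}\,|\xi(F_{k,x})|^{1/2}
\lesssim\sum_{k,x}m_{k,x}^{3/4}e_{k,x}^{1/4}
\lesssim K^{3/4}\big(W_1(\nu_n,\nu)+\tau\big).
\]
Taking expectations and using \eqref{eq:PZ}, we find $K\tau^{1/2}n^{-1/4}\lesssim K^{3/4}\tau$. That is, $\tau\gtrsim\sqrt{K/n}$.
\end{proof}

\subsection{The upper bound}
From now until the end of the section, $\mu$ is UR and constants may depend on its UR constants. We rely on the following result; see also \cite[Section 1]{AMV23} for its statement.

\begin{theorem}[{\cite[Proposition III.4.2]{DS93}}]\label{t:DS}
Let $\mu$ be UR and let $f$ be $1$-Lipschitz. Set
\[
\Omega_f(x,r)^2:=\inf_g\,r^{-4}\int_{B(x,r)}|f-g|^2\,d\mu,
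\]
where $g$ ranges over affine functions on $\R^d$. Then
\[
\int\!\!\int_0^1\Omega_f(x,r)^2\,\frac{dr}r\,d\mu(x)\lesssim1 .
\]
\end{theorem}

The case of a bounded set follows from that of unbounded sets by adjoining to $E$ a plane at distance $1$ in $\R^{d+1}$.

Let $P_k$ be the orthogonal projection of $L^2(\mu)$ onto the functions that are affine on each cube of $\D_k$. For $Q\in\D_k$, put $\Delta_Qf:=\one_Q(P_{k+1}f-P_kf)$. The ranges of the $P_k$ increase, so $\|\Delta_Qf\|_2\le\|\one_Q(f-P_kf)\|_2$. By \eqref{eq:cubeball}, for $k>k_*$ this gives
\[
4^k\|\Delta_Qf\|_2^2\lesssim\int_{B(x_Q,2^{-k})}\int_{2^{k_*-k}}^{2^{k_*-k+1}}\Omega_f(x,r)^2\,\frac{dr}r\,d\mu(x).
\]
The cubes with $k\le k_*$ are bounded in number. Thus Theorem \ref{t:DS} implies
\begin{equation}\label{eq:square}
\sum_{k\ge0}\sum_{Q\in\D_k}4^k\|\Delta_Qf\|_2^2\lesssim1\qquad\text{for all $1$-Lipschitz }f .
\end{equation}

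The range of $\Delta_Q$ has dimension at most $2^d(d+1)$. Let $Z_Q$ be the norm of the functional $\xi$ on this subspace of $L^2(\mu)$. Applying \eqref{eq:var} to an orthonormal basis gives $\EE Z_Q^2\lesssim1/n$. By \eqref{eq:square} and Cauchy--Schwarz,
\[
\EE\sup_f|\xi(P_Nf-P_0f)|\lesssim\EE\Big(\sum_{k<N}\sum_{Q\in\D_k}4^{-k}Z_Q^2\Big)^{1/2}\lesssim\sqrt{N/n}.
\]
If $f$ is normalized to vanish at a point of $E$, then $\|P_0f\|_2\le1$, and similarly $\EE\sup_f|\xi(P_0f)|\lesssim n^{-1/2}$.

It remains to estimate $f-P_Nf$. For $Q\in\D_N$, let $h_Q^2$ be the sum of the squares of an orthonormal basis of the affine functions in $L^2(\mu|_Q)$. Since $|f-f(x_Q)|\lesssim2^{-N}$ on $Q$, we have
\[
|f-P_Nf|\lesssim2^{-N}h,\qquad h:=1+\sum_{Q\in\D_N}\mu(Q)^{1/2}h_Q\one_Q .
\]
The function $h$ does not depend on $f$, and $\int h\,d\mu\le1+\sqrt{d+1}$. So $\EE\sup_f|\xi(f-P_Nf)|\lesssim2^{-N}$. Altogether $\W_n(\mu)\lesssim\sqrt{N/n}$, and the proof of Theorem \ref{t:AKT} is complete.

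\section{Examples}\label{s:examples}

\subsection{The Brownian path}

\begin{proof}[Proof of Theorem \ref{t:BM}]
Let $(b_t)_{0\le t\le1}$ be the Brownian motion. The sample consists of its values at $n$ independent uniform times. For the upper bound, repeat the chaining in \eqref{eq:chain} along dyadic intervals of time. The image of an interval of length $2^{-j}$ has expected diameter $\lesssim2^{-j/2}$, and the path is independent of the times. By \eqref{eq:var},
\[
\EE\,\W_n(\nu)\lesssim\sum_{j\le2N}2^{-j/2}\sqrt{2^j/n}+2^{-N}\lesssim\frac N{\sqrt n}.
\]

For the lower bound, let $(w_t)_{t\in\R}$ be a two-sided Brownian motion with $w_0=0$. Its range $\Theta$ is closed, by transience. We claim that $\lambda_\Theta(0,1)>0$ with positive probability. Let $\mathcal C$ be a circle of radius $2$ through the origin, and let $2\delta=\lambda_{\mathcal C}(0,1)>0$. By the support theorem, the strong Markov property and transience, with positive probability each half of $w$ stays within $\delta$ of $\mathcal C$ until it leaves $B(0,3)$, and never visits $B(0,2)$ afterwards. On this event $\lambda_\Theta(0,1)\ge\delta$, which proves the claim.

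Almost surely, $w$ spends a finite time in $B(0,3)$, and $w|_{[-1,1]}$ spends a positive time in every ball around the origin. So there are $\ve,\kappa\in(0,1)$ and $p>0$ such that, with probability at least $p$,
\[
\lambda_\Theta(0,1)>\ve,\qquad\big|\{t\in[-1,1]:|w_t|\le\ve/64\}\big|\ge\kappa,\qquad\big|\{t\in\R:|w_t|\le3\}\big|\le1/\kappa .
\]
Let $s\in[1/4,3/4]$ and $r=2^{-k}$, $k\ge1$. The process $t\mapsto(b_{s+r^2t}-b_s)/r$ has the law of the restriction of $w$ to an interval containing $[-1,1]$. Passing to a subset can only increase $\lambda$. Hence $\PP(b_s\in G_k)\ge p$, where $G_k$ is the set from Proposition \ref{p:lower}, and so $\EE\,\nu(G_k)\ge p/2$. That proposition gives $\sqrt n\,\EE\,\W_n(\nu)\ge cpN/2-C$. This suffices for large $n$, and for each fixed $n$ the left hand side is positive.
\end{proof}

\subsection{Intermediate rates}

\begin{proof}[Proof of Theorem \ref{t:examples}]
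For a sequence $\omega=(\omega_k)_{k\ge1}$ with $\omega_k\in\{0,1\}^2$, define
\[
x(\omega)=\sum_{k\ge1}2^{-k}\omega_k,\qquad h(\omega)=\sum_{j\ge1}2^{-k_j}\omega_{k_j},\qquad\Xi(\omega)=(x(\omega),h(\omega))\in\R^4 .
\]
Let $\mu$ be the law of $\Xi(\omega)$ when the $\omega_k$ are independent and uniform. We omit the dilation that makes $\diam E\le1$. A \emph{piece of level $k$} is the image of a set of sequences with $\omega_1,\dots,\omega_k$ prescribed. It has diameter $\lesssim2^{-k}$ and projects onto a dyadic square of side $2^{-k}$. As $\mu$ projects onto Lebesgue measure on the unit square, $\mu$ is regular.

\emph{Separation.} Let $j\ge1$. We claim that if $\omega$ and $\omega'$ differ at some index $k\le k_j$, then
\begin{equation}\label{eq:sep}
|\Xi(\omega)-\Xi(\omega')|\ge\tfrac23\,2^{-k_j}.
\end{equation}
If they differ at some $k_i$ with $1\le i\le j$, take the least such $i$. Since the gaps are at least $2$, we get $|h(\omega)-h(\omega')|\ge\frac232^{-k_i}$. Otherwise $\omega_{k_j}=\omega'_{k_j}$. Then, in one of the two coordinates, the integers $\sum_{k\le k_j}2^{k_j-k}\omega_k$ and $\sum_{k\le k_j}2^{k_j-k}\omega'_k$ are distinct and have the same parity. It follows that $|x(\omega)-x(\omega')|\ge2^{-k_j}$, and \eqref{eq:sep} is proved.

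In particular, $\Xi$ is injective, and the pieces of level $k$ are disjoint and have measure $4^{-k}$. By \eqref{eq:sep}, every ray from $y\in E$ meets a hole as it leaves the piece of level $k_j$ containing $y$. So $\lambda_E(y,C2^{-k_j})\gtrsim1$ for all $y$ and $j$. On the other hand, $\lambda_E(y,r)\to0$ at almost every point of a rectifiable subset of $E$. Thus $\mu$ is purely unrectifiable.

For $k_j<N$, put $g_j=\min\{k_{j+1},N\}-k_j$. Given a piece $Q$ of level $k_j$, let $\mathcal R(Q)$ be the family of its subpieces of level $k_j+g_j$. Their projections form a $2^{g_j}\times2^{g_j}$ grid of squares.

\emph{Upper bound.} Choose a point $p_R$ in each piece $R$. On $Q$, the function $h$ oscillates by $O(2^{-k_{j+1}})$. So if $f$ is $1$-Lipschitz, then
\[
\varphi(R):=2^{k_j}\big(f(p_R)-f(p_Q)\big),\qquad R\in\mathcal R(Q),
\]
is a bounded function on the grid that changes by $O(2^{-g_j})$ between adjacent squares. Expand it in the discrete cosine basis $e_a$, $a\in\{0,\dots,2^{g_j}-1\}^2$, which is orthonormal for the uniform probability and diagonalizes the Laplacian of the grid. We get $\sum_a(1+|a|^2)\hat\varphi(a)^2\lesssim1$. By \eqref{eq:var} and Cauchy--Schwarz,
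\[
\EE\sup_f\Big|\sum_{R\in\mathcal R(Q)}\big(f(p_R)-f(p_Q)\big)\xi(R)\Big|
\lesssim2^{-k_j}\Big(\frac{\mu(Q)}n\sum_a\frac1{1+|a|^2}\Big)^{1/2}
\lesssim4^{-k_j}\sqrt{g_j/n}.
\]
Sum over the $4^{k_j}$ pieces $Q$ and over $j$, and add the error $O(2^{-N})$ made at level $N$. This gives $\sqrt n\,\W_n(\mu)\lesssim\sum_j\sqrt{g_j}$.

\emph{Lower bound.} Consider the indices $j$ with $k_{j+1}\le N$, and a piece $Q$ of level $k_j$. Let $z_R$ be the center of the square onto which $R$ projects, and let $\sigma_Q$ be the uniform probability on $\{z_R:R\in\mathcal R(Q)\}$. Let $n_Q$ be the number of sample points in $Q$, and let $\hat\sigma_Q$ be the empirical measure of the corresponding centers. Choose a $1$-Lipschitz function $f_Q$ on $\R^2$ with
\[
\int f_Q\,d\sigma_Q=0,\qquad\int f_Q\,d\hat\sigma_Q=W_1(\hat\sigma_Q,\sigma_Q),
\]
taking $f_Q=0$ if $n_Q=0$. Let $F_j$ be equal to $f_Q(z_R)$ on each $R\in\mathcal R(Q)$, so that $|F_j|\lesssim2^{-k_j}$. Put $F=\sum_jF_j$.

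The function $F$ is Lipschitz on $E$ with an absolute constant. Indeed, suppose that $\omega$ and $\omega'$ agree up to the index $k_i$ but not up to $k_{i+1}$. The terms with $j<i$ take the same value at the two points. The term with $j=i$ changes by at most $|x(\omega)-x(\omega')|+C2^{-k_{i+1}}$, and the terms with $j>i$ add up to $O(2^{-k_{i+1}})$. Now apply \eqref{eq:sep}. Consequently,
\[
W_1(\mu_n,\mu)\gtrsim\xi(F)=\sum_j\sum_Q\frac{n_Q}n\,W_1(\hat\sigma_Q,\sigma_Q).
\]

The binomial variable $n_Q$ has mean $n4^{-k_j}\ge4^{g_j-1}\ge4$. So with probability at least $1/2$ we have $n_Q\ge n4^{-k_j}/2\ge4^{g_j}/8$. Conditionally on such a value of $n_Q$,
\[
\EE\,W_1(\hat\sigma_Q,\sigma_Q)\gtrsim2^{-k_j}\sqrt{g_j/n_Q}.
\]
For $g_j\ge K_0$ this is Proposition \ref{p:universal}, rescaled. For $g_j<K_0$ it follows by testing against a coordinate function and its negative. Each $Q$ therefore contributes $\gtrsim4^{-k_j}\sqrt{g_j/n}$, and
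\[
\sqrt n\,\W_n(\mu)\gtrsim\sum_{j:\,k_{j+1}\le N}\sqrt{g_j}.
\]
At most one term is missing from this sum. It is at most $\sqrt N$, and $\sqrt N\lesssim\sqrt n\,\W_n(\mu)$ by Theorem \ref{t:AKT}. This proves the two-sided estimate.

Finally, the choice $k_j=2^j$ for $j\ge1$ gives $\sum_j\sqrt{g_j}\sim N^{1/2}$. The choice $k_j=2\lceil j^\beta\rceil$ with $\beta\ge1$ gives $\sum_j\sqrt{g_j}\sim_\beta N^{(\beta+1)/(2\beta)}$, which covers all $\alpha\in(1/2,1]$.
\end{proof}

\end{document}
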